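\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}
\title{\bf\Large Parity and logarithmic factors for independent sets in hypergraphs omitting an intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $g(n,k,\ell)$ be the least independence number of an $n$-vertex $k$-uniform hypergraph in which no two edges share exactly $\ell$ vertices. Bohman, Liu and Mubayi conjectured that for $\ell\ge2$ and $k\le 2\ell+1$ it exceeds $n^{(k-\ell)/(k-1)}$ by a factor tending to infinity. Recent work of Lebedev decides every case except $k=2\ell+1$ with $\ell\ge3$.

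We show that in this case the order of $g$ depends on the parity of $\ell$. For every odd $\ell\ge3$, and for $\ell=4$, we prove the conjecture with the best possible factor: $g(n,2\ell+1,\ell)=\Theta\big(n^{(\ell+1)/(2\ell)}(\log n)^{1/(2\ell)}\big)$. For every even $\ell\ge8$ we construct hypergraphs whose independence number is smaller than this by a power of $\log n$. We also determine the order of $g(n,k,\ell)$ for all $k\ge2\ell+4$ with $k\equiv\ell\pmod 2$, provided $\ell=5$ or $\ell\ge7$.
\end{abstract}

\section{Introduction}
We identify a $k$-uniform hypergraph, or $k$-graph, $\cH$ with its set of edges. A set of vertices containing no edge is \emph{independent}, and $\alpha(\cH)$ is the largest size of such a set. We write $\cH[I]$ for the set of edges inside $I$ and $d_{\cH}(S)$ for the number of edges containing $S$.

Spencer \cite{Sp} showed that a $k$-graph with $n$ vertices and average degree $d\ge1$ has an independent set of size $\Omega(n/d^{1/(k-1)})$. Ajtai, Koml\'os, Pintz, Spencer and Szemer\'edi \cite{AKPSS} gained a factor $(\log d)^{1/(k-1)}$ in the absence of short cycles. The same gain is known for linear hypergraphs \cite{DLR}, for triangle-free hypergraphs \cite{LP,BDL}, and when all pairs of vertices have small degree \cite[Theorem 1.9]{Le}. We ask when it follows from forbidding one intersection size.

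\subsection{$(n,k,\ell)$-systems and $(n,k,\ell)$-omitting systems}
Fix $k>\ell\ge2$. Implied constants may depend on $k$ and $\ell$, and logarithms are natural. An $n$-vertex $k$-graph is an \emph{$(n,k,\ell)$-system} if any two edges share fewer than $\ell$ vertices. It \emph{omits} $\ell$, or is an \emph{$(n,k,\ell)$-omitting system}, if no two edges share exactly $\ell$ vertices. Let $f(n,k,\ell)$ and $g(n,k,\ell)$ be the least independence numbers in these two classes. Both are nondecreasing in $n$. By a theorem of R\"odl and \v{S}i\v{n}ajov\'a \cite{RS},
\begin{equation}\label{eq:RS}
g(n,k,\ell)\le f(n,k,\ell)=\Theta\left(n^{\frac{k-\ell}{k-1}}(\log n)^{\frac1{k-1}}\right).
\end{equation}
Bohman, Liu and Mubayi \cite{BLM} began the study of $g$. Lebedev \cite{Le} has since found the exponent of $n$ for all $k$ and $\ell$, and the logarithmic factor in many cases. Our results concern logarithmic factors left open there. Throughout,
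\[
\theta=\frac{\ell-1}{2\ell},\qquad \gamma=1-\theta=\frac{\ell+1}{2\ell}.
\]

\subsection{$k\le2\ell+1$}
Frankl and F\"uredi \cite{FF} proved that in this range an omitting system has $O(n^\ell)$ edges. Spencer's bound then gives $g(n,k,\ell)=\Omega(n^{(k-\ell)/(k-1)})$. Bohman, Liu and Mubayi gained a factor $(\log\log n)^{1/(k-1)}$ for $\ell=k-2$. They expected $g$ to behave like $f$ in the whole range, and conjectured a gain by some factor tending to infinity \cite[Conjecture 1.3]{BLM}.

Lebedev \cite[Theorem 1.4]{Le} proved $g=\Theta(f)$ for $k<2\ell$, for $k=2\ell$ with $\ell$ even, and for $(k,\ell)=(5,2)$. He also showed that there is no gain for $k=2\ell$ with $\ell$ odd. For $k=2\ell+1$ and $\ell\ge3$, neither Spencer's bound nor \eqref{eq:RS} had been improved. We prove the following.

\begin{theorem}\label{thm:odd}
If $\ell\ge3$ is odd or $\ell=4$, then
\[
g(n,2\ell+1,\ell)=\Theta\left(n^{\frac{\ell+1}{2\ell}}(\log n)^{\frac1{2\ell}}\right).
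\]
\end{theorem}

This does not extend to all $\ell$.

\begin{theorem}\label{thm:even}
If $\ell\ge8$ is even, then
\[
g(n,2\ell+1,\ell)=O\left(n^{\frac{\ell+1}{2\ell}}(\log n)^{\frac3{6\ell+1}}\right).
\]
\end{theorem}

Together with Lebedev's results, these theorems decide whether $g$ and $f$ have the same order for every pair $(k,\ell)$ in the range except one.

\begin{corollary}
Let $2\le\ell<k\le2\ell+1$ and $(k,\ell)\ne(13,6)$. Then $g(n,k,\ell)=o(f(n,k,\ell))$ if $k=2\ell$ with $\ell$ odd, or if $k=2\ell+1$ with $\ell\ge8$ even. In all other cases $g(n,k,\ell)=\Theta(f(n,k,\ell))$.
\end{corollary}

We have not optimized the exponent in Theorem~\ref{thm:even}. That theorem does not refute the conjecture of \cite{BLM}, of which the following case remains open.

\begin{problem}
Does $g(n,2\ell+1,\ell)/n^{\gamma}$ tend to infinity when $\ell\ge6$ is even?
\end{problem}

\subsection{$k>2\ell+1$}
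Problem 1.5 of \cite{BLM} asks for the order of $g$ in this range. Let $\ell\ge3$ and $k\ge2\ell+4$. Lebedev showed that the order is $n^{\ell/(2\ell-1)}$ if $\ell$ is odd and $k$ is even, and that it lies between $n^\gamma$ and $n^\gamma(\log n)^{1/(2\ell)}$ otherwise. Apart from three values of $\ell$, we close this gap when $k$ and $\ell$ have the same parity.

\begin{theorem}\label{thm:large}
Let $\ell=5$ or $\ell\ge7$. If $k\ge2\ell+4$ and $k\equiv\ell\pmod2$, then
\[
g(n,k,\ell)=\Theta\left(n^{\frac{\ell+1}{2\ell}}(\log n)^{\frac1{2\ell}}\right).
\]
\end{theorem}

Thus for odd $\ell\ge5$ the order of $g(n,k,\ell)$ is now known for every $k\notin\{2\ell+2,2\ell+3\}$.

\subsection{Applications in Ramsey theory}
Let $S_2(\ell)$ consist of two $k$-sets sharing $\ell$ vertices. The Ramsey number $r_k(S_2(\ell),t)$ is the least $n$ with $g(n,k,\ell)\ge t$, so our results can be restated as follows.

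\begin{corollary}
For the pairs $(k,\ell)$ in Theorems~\ref{thm:odd} and~\ref{thm:large},
\[
r_k(S_2(\ell),t)=\Theta\left(t^{2\ell/(\ell+1)}/(\log t)^{1/(\ell+1)}\right).
\]
\end{corollary}

Section~\ref{sec:lower} contains the proofs of Theorems~\ref{thm:odd} and~\ref{thm:large}, and Section~\ref{sec:even} the proof of Theorem~\ref{thm:even}.

\section{Proof of Theorems~\ref{thm:odd} and~\ref{thm:large}}\label{sec:lower}
An omitting system may have pairs of large degree, and more triangles than sampling and deletion can remove. We first show that it suffices to exclude the triangles through one chosen pair of vertices in each edge. We then find such pairs by a parity argument. The description of a family of edges by its entropy polymatroid, the attention to its tight sets, and the passage to a maximal subfamily of bounded degrees follow Lebedev \cite{Le}. Kupavskii and Terekhov \cite{KT} used entropy in this way for the number of edges.

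\subsection{Preliminaries}
For an edge $e$ of a $k$-partite $k$-graph and $J\subset[k]$, let $e_J$ be the set of its vertices in the parts indexed by $J$. A \emph{$t$-sunflower with kernel $K$} is a family of $t$ edges any two of which intersect in $K$.

\begin{theorem}[F\"uredi \cite{Fu}]\label{thm:furedi}
For $t>k$ there is $c>0$ with the following property. Every $k$-graph $\cF$ has a $k$-partite subgraph $\cF^*$ with $|\cF^*|\ge c|\cF|$ and an intersection-closed family $\cM$ of proper subsets of $[k]$ such that, for each $e\in\cF^*$, the intersections of $e$ with the other edges of $\cF^*$ are the sets $e_J$ with $J\in\cM$, and each of these is the kernel of a $t$-sunflower in $\cF^*$.
\end{theorem}

A \emph{marking} of a hypergraph gives each edge $e$ one of two colors and an ordered pair $(a_e,b_e)$ of distinct vertices of $e$. A \emph{marked triangle} consists of edges $e,e',f$ such that $e$ and $e'$ have the same color and
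\[
a_e=a_{e'}\notin f,\qquad b_e\in f\setminus e',\qquad b_{e'}\in f\setminus e.
\]

\begin{theorem}\label{thm:select}
Fix $r\ge2$ and let $d$ be sufficiently large. If an $r$-graph $\cG$ with $N$ vertices and at most $dN$ edges has a marking without marked triangles, then $\alpha(\cG)\ge c_rN(\log d/d)^{1/(r-1)}$, where $c_r>0$.
\end{theorem}

We resample a neighborhood in a random set, as Shearer \cite{Sh} and Verstra\"ete and Wilson \cite{VW} do. Our random set may contain edges, at a penalty that we raise step by step. This allows each edge to be examined from only one of its vertices.

\begin{proof}[Proof of Theorem~\ref{thm:select}]
Let $p=(\epsilon\log d/d)^{1/(r-1)}$, with $\epsilon=\epsilon(r)>0$ chosen below, and let $\Lambda=\log(1/p)$. For large $d$ we have $\Lambda\ge(\log d)/r\ge1$. For $\beta\ge1$ define
\[
\Phi(\beta)=\max\big\{H(I)-\beta\,\E|\cG[I]| : \E|I|\le pN\big\},
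\]
where $I$ ranges over random vertex sets and $H$ denotes entropy. Let $I_\beta$ have distribution proportional to $\lambda^{|I|}\exp(-\beta|\cG[I]|)$, where $\lambda\in(0,1]$ is as large as possible subject to $\E|I_\beta|\le pN$. By Gibbs' inequality, $I_\beta$ maximizes $H(I)-\beta\E|\cG[I]|+(\log\lambda)\E|I|$. Since $\lambda=1$ or $\E|I_\beta|=pN$, it attains $\Phi(\beta)$.

\begin{claim}\label{cl:edges}
$\E|\cG[I_\beta]|\le2^{r+4}\exp(-\beta)\Lambda pN$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:edges}]
Write $I=I_\beta$. Fix a vertex $a$, a color and a vertex set $W$. Let $\cF$ be the set of edges $e$ of this color with $a_e=a$ and $e\cap W=\{b_e\}$, and let $B=\{b_e:e\in\cF\}$. An edge avoiding $a$ contains at most one vertex of $B$, since otherwise it would complete a marked triangle.

Condition on $J=I\setminus(B\cup\{a\})$. For $b\in B$ put
\[
y_b=\lambda\exp\big(-\beta(|\cG[J\cup\{b\}]|-|\cG[J]|)\big)\le1,\qquad w_b=|\cF[J\cup\{a,b\}]|,
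\]
and let $Z$ be the sum of $y_b$ over the $b$ with $w_b\ge1$. For $Y\subset B$, the weight of $J\cup Y$ relative to that of $J$ is exactly $\prod_{b\in Y}y_b$. The relative weight of $J\cup Y\cup\{a\}$ is at most $\prod_{b\in Y}y_b\exp(-\beta w_b)$. Therefore
\[
P(a\in I\mid J)\le\prod_{b\in B}\frac{1+y_b\exp(-\beta w_b)}{1+y_b}\le\exp(-Z/4).
\]
Given $J$, the event $a\in I$ and the states of the other vertices of $B$, the probability that $b\in I$ is at most $y_b\exp(-\beta w_b)$. Since $w\exp(-\beta w)\le\exp(-\beta)$ for $w\ge1$, we get
\[
\E\big(|\cF[I]|\bigm|J\big)\le\exp(-\beta)\,Z\,P(a\in I\mid J)\le4\Lambda\exp(-\beta)\big(P(a\in I\mid J)+p\big).
\]
The last step uses $Z\exp(-Z/4)\le4\Lambda p$ when $Z>4\Lambda$.

Now average over $J$ and over a uniformly random $W$. Each edge of the given color with $a_e=a$ lies in $\cF$ with probability $2^{-r}$. Summing over $a$ and over the two colors proves the claim.
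\end{proof}

Choose an integer $\beta_0$ with $2^{r+4}\sum_{\beta\ge\beta_0}\exp(-\beta)\le1/4$, and put $\epsilon=1/(4r\beta_0)$. A set containing each vertex independently with probability $p$ shows that
\[
\Phi(\beta_0)\ge\Lambda pN-\beta_0p^rdN\ge\tfrac34\Lambda pN.
\]
Also $\Phi(\beta+1)\ge\Phi(\beta)-\E|\cG[I_\beta]|$. By the claim, $H(I_\beta)\ge\Phi(\beta)\ge\Lambda pN/2$ for all integers $\beta\ge\beta_0$. A subsequential limit of $I_\beta$ is supported on independent sets, so there are at least $\exp(\Lambda pN/2)$ of them. The number of sets of size at most $pN/10$ is at most $\exp((\Lambda+1+\log10)pN/10)$, which is smaller. Hence $\alpha(\cG)>pN/10$.
\end{proof}

\subsection{Polymatroids omitting a flat size}
We write $S+x$ and $S-x$ for adding and removing an element. Let $\cC$ be a family of subsets of a set $B$, with repetitions allowed. Say that $\cC$ \emph{misses} $L$ if $|S|+|\{C\in\cC:C\subset S\}|\ne L$ for every $S\subset B$. Part (a) of the next lemma is the theorem of Frankl and Katona \cite{FK}.

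\begin{lemma}\label{lem:FK}
Let $\cC$ miss $L\ge1$, and let $b=|B|$. In (b) and (c) assume that all members of $\cC$ are nonempty.
\begin{itemize}
\item[(a)] If $b=L+1$, then $|\cC|\ge b$.
\item[(b)] If $b\ge L+1$, then $|\cC|\ge b$. If $b\ge L+2$ and $|\cC|=b$, then $\cC$ consists of the $b$ singletons and $L$ is odd.
\item[(c)] If $L$ is odd, $b\ge L+2$ and $|\cC|=b+1$, then $\cC$ contains every singleton.
\end{itemize}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:FK}]
(a) For $u\in B$ let $D_u$ be the set of members not containing $u$. For each $j\ge1$, no $j$ of the sets $D_u$ have exactly $j-1$ common elements. We show by induction on the ground set that a system with this property has no more sets than ground elements. Each $D_u$ is nonempty. If $x\in D_u$, the sets $(D_v\cap D_u)-x$ with $v\ne u$ and $x\in D_v$ have the same property on $D_u-x$. So $x$ lies in at most $|D_u|$ sets. Hence $b=\sum_x\sum_{u:x\in D_u}1/|D_u|$ is at most the size of the ground set.

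(b) By (a), every $(L+1)$-subset of $B$ contains at least $L+1$ members. A random such subset contains a given member with probability at most $(L+1)/b$, so $|\cC|\ge b$. If $b\ge L+2$ and equality holds, then all members are singletons and each $(L+1)$-set contains exactly $L+1$ of them. So each singleton occurs once. The sums in the definition are then $2|S|$, so $L$ is odd.

(c) We use induction on $L$. The case $L=1$ is immediate, so let $L\ge3$. By (b) applied to $B-u$, each $u$ lies in at most two members. No singleton $\{u\}$ occurs twice. Otherwise the other $b-1$ members would miss $L-3$ on $B-u$, which is impossible for $L=3$ by taking $S=\emptyset$, and for $L\ge5$ by (b).

The sizes of the $b+1$ members sum to at most $2b$, so some member is a singleton. For any $\{u\}\in\cC$, discard this member and delete $u$ from the others. The resulting $b$ nonempty subsets of $B-u$ miss $L-2$. By induction, for every $v\ne u$ either $\{v\}$ or $\{u,v\}$ is in $\cC$. Since $u$ lies in at most two members, at most one singleton $\{v\}$ is absent from $\cC$. Such a $v$ would lie in $b-1\ge4$ members, a contradiction.
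\end{proof}

A \emph{polymatroid} on a finite set $E$ is a nondecreasing submodular function $h$ with $h(\emptyset)=0$. The \emph{closure} of $S$ is $\cl(S)=\{x:h(S+x)=h(S)\}$, and we say that $S$ \emph{spans} $\cl(S)$. We have $h(\cl(S))=h(S)$. Closed sets are called \emph{flats}, and an intersection of flats is a flat. A \emph{basis} of a flat is a minimal set spanning it. Every subset of a basis is a basis of its own closure. An element $x$ of a flat $G$ is a \emph{coloop} of $G$ if $G-x$ is a flat.

Given a basis $B$ of a flat $G$, put $C_x=\{u\in B:x\notin\cl(B-u)\}$ for $x\in G\setminus B$. For each $S\subset B$ the set
\begin{equation}\label{eq:flat}
F(S)=G\cap\bigcap_{u\in B\setminus S}\cl(B-u)=S\cup\{x\in G\setminus B:C_x\subset S\}
\end{equation}
is a flat. So if no flat has size $L$, the family $(C_x)$ misses $L$.

\begin{lemma}\label{lem:basic}
Suppose that no flat has size $L\ge1$.
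\begin{itemize}
\item[(a)] Every flat of size at most $2L+1$ is spanned by at most $L$ elements.
\item[(b)] Any $L$ coloops of a flat span at least $2L+1$ elements, and are coloops of the flat they span.
\item[(c)] If $B$ is a basis of $G$, $|G|\le2|B|+1$, and at least $L$ of the sets $C_x$ are empty, then some flat has $L$ coloops.
\end{itemize}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:basic}]
(a) By Lemma~\ref{lem:FK}(a), any $L+1$ elements of a basis span at least $2L+2$ elements.

(b) If $S$ is the set of these coloops, then $\cl(S)\setminus S'$ is a flat for each $S'\subset S$. None of these flats has size $L$, so $|\cl(S)|-L>L$.

(c) The number $\lambda=|F(\emptyset)|$ of empty sets is at least $L+1$. There are at most $|B|+1-\lambda$ nonempty sets $C_x$. Deleting one element of each from $B$ leaves a set $S$ with $|S|\ge L$. By \eqref{eq:flat}, its elements are coloops of $F(S)$.
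\end{proof}

The next lemma is where parity enters.

\begin{lemma}\label{lem:parity}
Suppose that no flat has size $L\ge1$. Let $G$ be a flat with $|G|\ge2L+4$ and $|G|\equiv L\pmod2$, and suppose that $|G|\le2|B|+1$ for every basis $B$ of $G$. Then some flat has $L$ coloops, or $L$ is odd and some flat has size $2L+1$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:parity}]
Suppose not. Let $B$ be any basis of $G$, so that $b=|B|\ge L+2$. By Lemma~\ref{lem:basic}(c), the number $\lambda$ of empty sets $C_x$ is less than $L$. The nonempty ones miss $L-\lambda$, so by Lemma~\ref{lem:FK}(b) there are at least $b$ of them. If there are exactly $b$, then $L-\lambda$ is odd and $|G|=2b+\lambda\not\equiv L\pmod2$. Hence there are $b+1$ of them, $\lambda=0$, $|G|=2b+1$, and $L$ is odd.

By Lemma~\ref{lem:FK}(c), $G$ consists of disjoint pairs $P_u=\{u,u'\}$ for $u\in B$, with $C_{u'}=\{u\}$, and one further element $x$. We have $|C_x|>L$, since otherwise $|F(S)|=2L+1$ for an $L$-set $S\supset C_x$. So a union of at most $L$ pairs is a flat, and
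\begin{equation}\label{eq:even}
|\cl(B-u)|=|G|-3\quad\text{for more than $L$ elements $u\in B$.}
\end{equation}

Let $F\subset G$ be a flat containing $L$ elements of $B$. We claim that $F$ meets no pair $P_u$ in exactly one element. If it does, collect other pairs meeting $F$ until they contain $L-1$ or $L$ elements of $F$, and in the first case add $P_u$. At most $L$ pairs have been used, so their union meets $F$ in a flat of size $L$, which is impossible. In particular, if $x\in F$ then $|F|$ is odd.

It follows that $\cl(B-v+x)$ is $G\setminus P_v$ or $G$ for each $v\in B$. If it is always $G\setminus P_v$, then $x$ together with $(L-1)/2$ pairs is an intersection of flats and has size $L$. So some $B'=B-v+x$ spans $G$. It is a basis, because every basis has at least $b$ elements. Apply \eqref{eq:even} to $B'$ and choose $u\in B'-x$ with $|\cl(B'-u)|=|G|-3$. This flat has even size, yet it contains $x$ and $b-2\ge L$ elements of $B$, a contradiction.
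\end{proof}

\subsection{Tight sets}
Let $\ell\ge3$ and $r=2\ell+1$, so that $1+\theta(r-1)=\ell$. A \emph{profile} is a polymatroid with no flat of size $\ell$ in which singletons have value $1$ and
\begin{equation}\label{eq:slope}
h(S)\ge1+\theta(|S|-1)\quad\text{for all }S\ne\emptyset.
\end{equation}
The restriction of a profile to a flat is a profile. A nonempty set is \emph{tight} if equality holds in \eqref{eq:slope}. Tight sets are flats. By submodularity, if two tight sets meet, then their union and intersection are tight. A flat of size $r$ is tight by Lemma~\ref{lem:basic}(a).

\begin{lemma}\label{lem:gap}
Let $h$ be a profile on an $r$-set $E$. If $\ell$ is odd or $E$ has $\ell$ coloops, then no tight set $X$ satisfies $(\ell+1)/2<|X|\le\ell$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Suppose that $X$ does, and put $L=\ell-|X|$. Then $L\ge1$ and $2L+1<\ell$, and the latter is equivalent to $\theta(2L+1)>L$. The polymatroid $h'(S)=h(S\cup X)-h(X)$ on $E'=E\setminus X$ has no flat of size $L$, and $\theta|S|\le h'(S)\le|S|$. So $L$ elements cannot span $2L+1$ or more elements in $h'$. By Lemma~\ref{lem:basic}, no flat of $h'$ has size $2L+1$ or has $L$ coloops.

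If $E$ has $\ell$ coloops, then at least $L$ of them lie in $E'$ and are coloops of $E'$ in $h'$, a contradiction. If $\ell$ is odd, then $|E'|=\ell+1+L$ has the parity of $L$ and is at least $2L+4$. As $|E'|<2\ell$, every basis of $E'$ has size at least $\theta|E'|>|E'|/2-1$. This contradicts Lemma~\ref{lem:parity}.
\end{proof}

Given a family of sets, say that $(X,R)$ \emph{separates} an ordered pair $(a,b)$ of distinct elements if $X$, $R$ and $X\cup R$ belong to the family, $a\in X\setminus R$ and $b\in R\setminus X$. The pair $(a,b)$ is \emph{good of the first kind} if $|R\setminus X|>\ell$ whenever $(X,R)$ separates it. It is \emph{good of the second kind} if $|R|=\ell/2$ and $R\cap X=\emptyset$ whenever $(X,R)$ separates it. A good pair remains good for any subfamily.

\begin{lemma}\label{lem:good}
Let $h$ be a profile on an $r$-set $E$. If $\ell$ is odd, or $E$ has $\ell$ coloops, or $\ell=4$, then the family of tight sets has a good pair.
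\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:good}]
Call $D=T\setminus A$ a \emph{step} if $A\subsetneq T$ are tight and no tight set lies strictly between them. Let $a\in A$ and $b\in D$, and suppose that $(X,R)$ separates $(a,b)$. The tight set $A\cup(X\cap T)$ avoids $b$, so it equals $A$. The tight set $A\cup((X\cup R)\cap T)$ contains $b$, so it equals $T$. Thus
\begin{equation}\label{eq:step}
D\subset R\setminus X.
\end{equation}
If $R$ meets $A$, then $R\cap A\subsetneq R\cap T$ also exhibit the step $D$, since the union of $A$ with a tight set strictly between them would lie strictly between $A$ and $T$. Moreover $R\cap T\ne T$. So if $T$ is chosen minimal for the given $D$, then $D=R\cap T$, which is tight.

Consequently, a step that is not tight, or has more than $\ell$ elements, gives a good pair of the first kind. We may therefore assume that every step is tight and has fewer than $\ell$ elements.

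Suppose first that Lemma~\ref{lem:gap} applies, and put $w=(\ell+1)/2$. A maximal chain of tight sets from a singleton to $E$ passes in one step from size at most $w$ to size at least $2w$. This step has size at most $w$, so the set before it has size exactly $w$. Hence the tight $w$-sets cover $E$. They are disjoint, since two that met would have a tight union of size between $w+1$ and $\ell$. So $w$ is an integer dividing $|E|=4w-1$, which is impossible as $w\ge2$.

Now let $\ell=4$, so $\theta=3/8$. Steps have size at most $3$ and no tight set has size $4$. A maximal chain therefore shows that every tight set of size at least $3$ contains a tight triple, and that every tight triple contains a tight pair. Take a tight triple $A=P_0+a$ with $P_0$ tight.

For $x\notin A$, \eqref{eq:slope} gives $|\cl(A+x)|\le3+1/\theta<6$, so this flat has size $5$. Two distinct such flats meet in $A$. Thus $E\setminus A$ splits into pairs $P_1,P_2,P_3$, and every flat containing $A$ is a union of $A$ and some of these pairs. The pairs are then the steps of a maximal chain from $A$ to $E$, and so are tight. Say $P_1$ is the first step.

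A tight triple avoiding $a$ would meet some $P_i$, $0\le i\le3$, in one element, and their union would be a tight $4$-set. So tight sets avoiding $a$ have size at most $2$. If $b\in P_1$ and $(X,R)$ separates $(a,b)$, then \eqref{eq:step} gives $R=R\setminus X=P_1$. Hence $(a,b)$ is good of the second kind.
\end{proof}

\begin{proposition}\label{prop:flat}
Let $(k,\ell)$ be as in Theorem~\ref{thm:odd} or~\ref{thm:large}. Every profile on a $k$-set $E$ has a flat of size $r$ whose tight subsets have a good pair.
\end{proposition}
\begin{proof}[Proof of Proposition~\ref{prop:flat}]
By Lemma~\ref{lem:good} we may assume that $(k,\ell)$ is as in Theorem~\ref{thm:large}. By \eqref{eq:slope}, a set of $j\ge1$ elements spans at most
\begin{equation}\label{eq:span}
1+\frac{j-1}{\theta}=2j+1+\frac{2(j-\ell)}{\ell-1}
\end{equation}
elements. In particular, $\ell$ coloops of a flat span exactly $r$ elements, by Lemma~\ref{lem:basic}(b). So by Lemma~\ref{lem:good} it suffices to find a flat with $\ell$ coloops or, if $\ell$ is odd, any flat of size $r$.

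By \eqref{eq:span}, $\ell+1$ elements span at most $2\ell+3<k$ elements. So a basis of $E$ has a subset $B$ of size $\ell+2$. Suppose that $|\cl(B)|<2\ell+4$. Then there are fewer than $|B|$ sets $C_x$ for this flat, and by Lemma~\ref{lem:FK}(b) at least $\ell$ of them are empty. Lemma~\ref{lem:basic}(c) now applies.

Suppose instead that $|\cl(B)|\ge2\ell+4$. The $k$ flats $\cl(B+x)$ with $x\in E$ cover $E$. The inclusion-exclusion formula for their union has an odd number of terms, so some intersection $G$ of these flats has $|G|\equiv k\equiv\ell\pmod2$. Here
\[
2\ell+4\le|G|\le2\ell+7+6/(\ell-1).
\]
Let $j$ be the size of a basis of $G$. If $j\ge\ell+4$, then $|G|\le2j+1$. If $j\le\ell+3$, then $|G|\le2j+1+6/(\ell-1)$ by \eqref{eq:span}. This again gives $|G|\le2j+1$: directly for $\ell\ge8$, and because $|G|$ is odd for $\ell\in\{5,7\}$. Lemma~\ref{lem:parity} with $L=\ell$ completes the proof.
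\end{proof}

\subsection{Proofs}
\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:odd} and~\ref{thm:large}]
Let $\cH$ be an $(n,k,\ell)$-omitting system. If $k=r$, let $\cK=\cH$. Otherwise let $\cK$ consist of the $r$-sets that are kernels of $2k$-sunflowers in $\cH$. Two such kernels extend to two edges with the same intersection. So $\cK$ omits $\ell$, and $|\cK|=O(n^\ell)$ by \cite{FF}.

For a nonempty set $S$ put $w(S)=d_{\cK}(S)\,n^{-\theta(r-|S|)}$. Double counting gives, for $t>0$,
\begin{equation}\label{eq:count}
|\{S:|S|=j,\ w(S)\ge t\}|=O\big(n^{1+\theta(j-1)}/t\big).
\end{equation}
Given $\delta>0$, call $S$ \emph{heavy} if $|S|=1$ or $w(S)\ge n^{-\delta}$. Call a member of $\cK$ \emph{usable} if none of its $\ell$-subsets is heavy and the family of its heavy subsets has a good pair. Let $\cH_0$ be the set of edges of $\cH$ containing no usable member. Put $\mu=\lceil n^\theta\rceil$, and let $\cF\subset\cH_0$ be maximal subject to $d_{\cF}(S)\le\mu^{k-|S|}$ for all nonempty $S$.

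\begin{claim}\label{cl:few}
There is $\delta=\delta(k,\ell)\in(0,1)$ such that $|\cF|\le n^{1+\theta(k-1)-\delta}$ for all sufficiently large $n$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:few}]
Otherwise there is a sequence of counterexamples with $\delta\to0$ and $n\to\infty$. In each, apply Theorem~\ref{thm:furedi} with $t=2k$ to obtain $\cF^*$ and $\cM$. Let $\cF'\subset\cF^*$ be a largest subfamily on which $\mathcal A=\{J:e_J\text{ is heavy}\}$ does not depend on $e$. Then $|\cF'|=\Omega(|\cF|)$. Let $e$ be a uniformly random edge of $\cF'$. Along a subsequence, $\mathcal A$ and $\cM$ are constant and $H(e_J)/\log n$ converges to a polymatroid $h(J)$ on $[k]$.

We have $h(\{i\})\le1$ and $h([k])\ge1+\theta(k-1)$. The degree bounds give $h([k])-h(J)\le\theta(k-|J|)$ for $J\ne\emptyset$, so \eqref{eq:slope} holds. By \eqref{eq:count}, every $J\in\mathcal A$ is tight.

Let $J\ne[k]$ be a flat and $i\notin J$. Far enough along the sequence, $e_{\{i\}}$ is not a function of $e_J$, so some member of $\cM$ contains $J$ but not $i$. As $\cM$ is intersection-closed, $J\in\cM$. In particular $|J|\ne\ell$, so $h$ is a profile.

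Let $G$ be the flat given by Proposition~\ref{prop:flat}. Then $e_G\in\cK$ for every $e\in\cF'$. Since every member of $\mathcal A$ is tight, $e_G$ is usable. This contradicts $\cF\subset\cH_0$.
\end{proof}

Fix this $\delta$. Call a nonempty set $S$ \emph{exceptional} if $d_{\cF}(S)=\mu^{k-|S|}$ or $w(S)>n^{\delta/2}$. The edges of $\cF$ are exceptional, and by maximality every other edge of $\cH_0$ contains an exceptional set. By Claim~\ref{cl:few} and \eqref{eq:count}, there are $O(n^{1+\theta(j-1)-\delta/2})$ exceptional $j$-sets.

Call a triple $(e_1,e_2,e_3)$ of members of $\cK$ \emph{bad} if none of them contains an exceptional set, and the sets $e_2\cap e_1$ and $e_3\cap(e_1\cup e_2)$ are nonempty and not both heavy.

Let $\eta=\delta/(8k)$, and let $U$ contain each vertex independently with probability $\rho=n^{\eta-\theta}$. The expected number of exceptional sets in $U$ is $O(\rho n^{1+k\eta-\delta/2})=o(\rho n)$. To count bad triples, choose $e_1$, then $e_2\cap e_1$ and $e_2$, and then $e_3\cap(e_1\cup e_2)$ and $e_3$. Extending an intersection $S$ contributes a factor at most
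\[
d_{\cK}(S)\rho^{r-|S|}\le w(S)n^{r\eta}.
\]
One of the two values of $w$ is below $n^{-\delta}$, and the other is at most $n^{\delta/2}$. Since $|\cK|\rho^r=O(\rho n^{1+(r-1)\eta})$, the expected number of bad triples in $U$ is $O(\rho n^{1+3r\eta-\delta/2})=o(\rho n)$.

Delete a vertex from each exceptional set and each bad triple in $U$. By the inequalities of Markov and Chebyshev, some outcome leaves a set $U'$ of size $\Theta(\rho n)$ with $|\cK[U']|=O(n^{(r-1)\eta}|U'|)$. Let $\cG$ consist of the usable members of $\cK$ inside $U'$. Mark each with a good pair, and color it by the kind of that pair.

Suppose that $e,e',f$ form a marked triangle. No ordering of them is bad, so the sets
\[
X=e\cap e',\qquad R=e\cap f,\qquad R'=e'\cap f
\]
and their three pairwise unions are heavy. Thus $(X,R)$ separates $(a_e,b_e)$ and $(X,R')$ separates $(a_{e'},b_{e'})$. The sets $R\setminus X$ and $R'\setminus X$ are disjoint subsets of $f$. For pairs of the first kind this gives $|f|\ge2\ell+2$. For pairs of the second kind it makes $R\cup R'$ a heavy $\ell$-subset of $f$. Both are impossible.

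Theorem~\ref{thm:select} with $d=\Theta(n^{(r-1)\eta})$ now gives an independent set of $\cG$ in $U'$ of size $\Omega(n^{1-\theta}(\log n)^{1/(2\ell)})$. It contains no exceptional set and no usable member of $\cK$, so it is independent in $\cH$.
\end{proof}

The upper bounds are known, by \eqref{eq:RS} and \cite[Theorem 1.1]{Le}. They also follow by tuning the construction of \cite{BLM}. We recall it because Section~\ref{sec:even} builds on it.

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:odd} and~\ref{thm:large}]
We may assume that $n$ is a power of two. Let $Q$ be the least power of two with $Q^{2\ell}>8kn^{\ell+1}\log n$. The vertices are the points in $n/Q$ columns of $\F_Q^2$. A \emph{curve} is the graph of a polynomial of degree less than $\ell$. On each curve choose $\ell+1$ vertices at random, and take as edges all $k$-sets of vertices on the curve that contain them. This $k$-graph omits $\ell$.

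By Chebyshev's inequality, a set of $4kQ$ vertices has at least $k$ points on at least half of the curves. It is therefore independent with probability at most $\exp(-\frac12Q^\ell(Q/n)^{\ell+1})<n^{-4kQ}$. A union bound completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:even}}\label{sec:even}
In this section $\ell\ge8$ is even, $k=2\ell+1$ and $\kappa=3/(6\ell+1)$. The construction has two types of edges. Random edges on curves catch every set that contains unusually many of certain pairs or quadruples. A set with few of these is evenly distributed, and an expander then forces it to contain an edge of the second type, made of one vertex and $\ell$ pairs. This second step needs no union bound over vertex sets, which is the source of the saving.

\subsection{Preliminaries}
It suffices to prove a partite statement.

\begin{proposition}\label{prop:partite}
There is $t=t(\ell)$ such that for every $n$ some $k$-graph omitting $\ell$ has the following properties. Its vertex set is split into $t$ classes of size at least $n$. Every edge has at most four vertices in each class. Every set with at least $w(n)$ vertices in each class contains an edge, where $w(n)=O(n^\gamma(\log2n)^\kappa)$.
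\end{proposition}

The following recursion is a variant of \cite[Lemma 3.1]{Le}.

\begin{proof}[Proof of Theorem~\ref{thm:even} from Proposition~\ref{prop:partite}]
Let $M$ be a large fixed prime and $\epsilon=1/(2\ell)$. Color the point-line incidences of $\F_M^2$ independently and uniformly with $t$ colors. Let $P$ be a set of $\lceil M^{1+\epsilon}\rceil$ points. A line with $j$ points of $P$ lacks some color on these points with probability at most $t\exp(-j/t)$. So the probability that every line lacks a color on $P$ is at most
\[
t^{M^2+M}\exp(-M|P|/t)<M^{-2|P|}.
\]
Fix a coloring in which every such $P$ receives all $t$ colors on some line.

Let $n$ be a power of $M^2$. Place $n/M^2$ vertices over each point, carrying an omitting system with independence number $g(n/M^2,k,\ell)$. For each line, map the vertices over its points of color $i$ injectively into the $i$th class of Proposition~\ref{prop:partite}, and pull back the edges. An edge from a line has at most four vertices over each point. So it shares at most $4<\ell$ vertices with an edge from another line or from a point, and the resulting $k$-graph omits $\ell$.

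An independent set has $w(n)$ or more vertices over at most $M^{1+\epsilon}$ points. Hence
\[
g(n,k,\ell)\le M^{1+\epsilon}g(n/M^2,k,\ell)+M^2w(n).
\]
As $1+\epsilon<2\gamma$, iteration gives $g(n,k,\ell)=O(n^\gamma(\log n)^\kappa)$. Monotonicity extends this to all $n$.
\end{proof}

Let $q$ be a sufficiently large power of $4$ with $2n\le q^\ell=O(n)$. For a power $D$ of $4$ put
\begin{gather*}
m=q^\ell,\qquad s=q^{(\ell-1)/2},\qquad N=qs=m/s=m^\gamma,\\
\tau=D^{3/2},\qquad K=\frac{\sqrt D}{15\ell},\qquad Q=\tau N,\qquad w=4kQ.
\end{gather*}
Choose the least such $D$ with $K\tau^{2\ell}\ge500k^2\log m$. Then $\tau=\Theta((\log m)^\kappa)$, so $w$ has the required order. We may assume that $K\ge1$. Let $Z=[q]\times[s]$, so $|Z|=N$.

\begin{lemma}\label{lem:expander}
There are permutations $\pi_g$ of $Z$ and $\sigma_g$ of $[q]$, indexed by $g\in\F_D$, such that
\begin{itemize}
\item[(a)] the first coordinate of $\pi_g(v,y)$ is $\sigma_g(v)$, and $\sigma_g(v)\ne\sigma_{g'}(v)$ whenever $g\ne g'$;
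\item[(b)] if $F:Z\to[0,1]$ has mean $\mu>0$, then $\sum_gF(\pi_g(z))\ge D\mu/2$ for all but at most $16N/(D\mu)$ elements $z\in Z$.
\end{itemize}
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:expander}]
Marcus, Spielman and Srivastava \cite{MSS} proved that every $D$-regular bipartite graph has a $2$-lift whose new eigenvalues have absolute value at most $2\sqrt{D-1}$. Split $K_{D,D}$ into $D$ perfect matchings. Take such lifts until each side has size $q$, and then continue until each side has size $N$. The lifted matchings at these two stages are the $\sigma_g$ and the $\pi_g$. Part (a) holds because the graphs are simple and the second covers the first. By the eigenvalue bound, $D^{-1}\sum_gF(\pi_g(z))$ has variance at most $4\mu/D$ for uniform $z$. Chebyshev's inequality gives (b).
\end{proof}

\subsection{Random edges}
\begin{lemma}\label{lem:random}
Let $j\in\{2,4\}$, and let $\cU$ be a $j$-graph on a set $V$ with $|V|\le m$. Suppose that for every $U\in\cU$,
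\begin{equation}\label{eq:delta}
\sum_{U'\in\cU}Q^{-|U'\setminus U|}\le\Delta:=2\tau^2N(m/Q^2)^j.
\end{equation}
Then there is a $k$-graph omitting $\ell$, on $V$ and $7(k-j)$ new classes of size $m$, with the following properties. Every edge consists of a member of $\cU$ and vertices from distinct new classes. Every independent set with exactly $w$ vertices in $V$ and in each new class contains fewer than $K\tau^2N$ members of $\cU$.
\end{lemma}
\begin{proof}[Proof of Lemma~\ref{lem:random}]
Embed $V$ in the affine plane of order $Q/2$ and fix seven directions. A member of $\cU$ has at most six pairs, so for one of these directions its points lie on distinct lines. For each direction we make the following construction, with its own $k-j$ new classes.

Place $V$ in $\F_Q^2$ so that the lines of that direction go into distinct columns. Let each new class fill $m/Q$ further columns. For each curve containing a member of $\cU$, choose one such member uniformly. Choose also a uniform point of the curve in each of the first $\ell+1-j$ new classes. All choices are independent. The edges on this curve consist of these $\ell+1$ vertices and an arbitrary point of the curve in each of the other $\ell$ new classes.

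Edges on one curve share more than $\ell$ vertices. Edges on different curves, or from different directions, share fewer than $\ell$.

Fix a set $I$ with $w$ vertices in each class and $|\cU[I]|\ge K\tau^2N$. For $U\in\cU[I]$, take a direction in which $U$ occupies distinct columns, and consider a uniformly random one of the $Q^{\ell-j}$ curves through $U$. As $2j\le\ell$, the expected number of members of $\cU$ on it is at most $\Delta$. Its values in the other columns are pairwise independent. So the number of its points in $I$ within a given new class has mean $w/Q=4k$ and variance at most $4k$, and is zero with probability at most $1/(4k)$.

Therefore at least half of the curves through $U$ contain at most $4\Delta$ members of $\cU$ and meet $I$ in all $k-j$ new classes. Such a curve chooses $U$ and produces an edge inside $I$ with probability at least $(Q/m)^{\ell+1-j}/(4\Delta)$. For a fixed curve these events are disjoint for different $U$. Since $N^{2\ell}=m^{\ell+1}$, the probability that $I$ is independent is at most
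\[
\exp\left(-K\tau^2N\cdot\frac{Q^{\ell-j}}{8\Delta}\Big(\frac Qm\Big)^{\ell+1-j}\right)=\exp\left(-\frac{K\tau^{2\ell}Q}{16}\right)<m^{-7kw}.
\]
There are at most $m^{7kw}$ sets $I$ to consider, so some outcome works.
\end{proof}

\subsection{Proofs}
\begin{proof}[Proof of Proposition~\ref{prop:partite}]
We begin with classes $C,V_1,\ldots,V_\ell$ of size $m$. Let $C=[q]^\ell$. The $i$th \emph{key} of $c=(c_1,\ldots,c_\ell)$ is $z_i(c)=(c_i,y_i(c))\in Z$, where the $y_i(c)\in[s]$ are independent and uniform.

A \emph{label} is a pair $(\phi,p)$, where $\phi:\F_D\to\F_D$ is a polynomial of degree at most one and $p\in\F_D$. There are $D^3=\tau^2$ labels. Split each $V_i$ into $N$ \emph{groups} of size $s$. Distribute the groups equally among $\tau^2q$ \emph{boxes} $(\phi,p,v)$ with $v\in[q]$. Identify each group, and also the set $[s]$, with the additive group of $\F_s$. For $z=(v,y)\in Z$, the \emph{cell} $(\phi,p,z)$ consists of all pairs of distinct vertices that lie in a common group of the box $(\phi,p,v)$ and have difference $y$. Thus $V_i$ has $\tau^2N$ cells, and each is a matching with at most $s^2/\tau^2$ pairs.

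For each $c\in C$ and each sequence of labels $(\phi_1,p_1),\ldots,(\phi_\ell,p_\ell)$, put $\phi_0=\phi_\ell$ and $g_i=\phi_{i-1}(p_i)$. The corresponding \emph{main edges} consist of the \emph{apex} $c$ and, for each $i$, any pair from the cell
\begin{equation}\label{eq:cell}
\big(\phi_i,\ p_i,\ \pi_{g_i}(z_i(c))\big)\quad\text{of }V_i.
\end{equation}

\begin{claim}\label{cl:omit}
The keys can be chosen, and at most half of $C$ deleted, so that the main edges omit $\ell$ and each $z_i$ takes every value at most $2s$ times.
\end{claim}
\begin{proof}[Proof of Claim~\ref{cl:omit}]
Consider two main edges with apexes $c,c'$, using primes for the data of the second. If their pairs in $V_i$ meet, they lie in the same box, so
\begin{equation}\label{eq:box}
(\phi_i,p_i)=(\phi_i',p_i')\quad\text{and}\quad\sigma_{g_i}(c_i)=\sigma_{g_i'}(c_i').
\end{equation}
If $c=c'$, then $g_i=g_i'$ by Lemma~\ref{lem:expander}(a). The two pairs then lie in one cell and coincide. So edges with the same apex share an odd number of vertices, which is not $\ell$.

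Suppose that $c\ne c'$ and the edges share $\ell$ vertices. Let $A$ be the set of $i$ for which their pairs meet, and $B\subset A$ the set for which they coincide. Then $|A|+|B|=\ell$. If $B=\emptyset$, then \eqref{eq:box} holds for all $i$, which gives $g_i=g_i'$ for all $i$ and $c=c'$. Hence $B\ne\emptyset$.

Fix $c$, $A$, $B$ and both label sequences. By \eqref{eq:box} there are at most $q^{\ell-|A|}=q^{|B|}$ choices for $c'$. For $i\in B$ the two cells are equal, so $y_i(c')$ is prescribed by $y_i(c)$. This happens for all $i\in B$ with probability at most $s^{-|B|}$. So $c$ is the apex of an edge in such a pair with probability at most $3^\ell\tau^{4\ell}q/s=o(1)$. Delete all such $c$. By Markov's inequality, with probability $1-o(1)$ at most half of $C$ is deleted.

Finally, the number of $c$ with a given $i$th key is binomial with mean $s$. Chernoff's inequality and a union bound give the last assertion.
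\end{proof}

We now apply Lemma~\ref{lem:random} to $2\ell$ families, with separate new classes each time. For each $i\in[\ell]$ we take
\begin{itemize}
\item the pairs of vertices of $C$ with the same $i$th key, of which there are at most $ms$;
\item the quadruples in $V_i$ that are unions of two pairs from one cell, of which there are at most $ms^3/\tau^2$.
\end{itemize}
Let us check \eqref{eq:delta}. In both cases $|\cU|Q^{-j}\le\Delta/2$. In the first family vertices have degree at most $2s$. In the second, sets of size $1$, $2$ and $3$ have degree $O(s^3)$, $O(s^2)$ and $O(1)$. Since $Q\ge s$, the members meeting $U$ contribute $O(1)$ to the sum. Finally $\Delta/2$ equals $s/(q\tau^2)$ or $s/(q^3\tau^6)$, and both tend to infinity with $q$ because $\ell\ge8$.

The main edges and these $2\ell$ systems form our $k$-graph. Edges from different systems share at most four vertices, so it omits $\ell$. Suppose for a contradiction that an independent set $I$ has exactly $w$ vertices in every class. By Lemma~\ref{lem:random}, it contains fewer than $K\tau^2N$ members of each of the $2\ell$ families.

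Let $c$ be uniform in $I\cap C$. For each $i$,
\[
\sum_{z\in Z}P(z_i(c)=z)^2\le\frac{w+2K\tau^2N}{w^2}\le\frac KN.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:keys}
P(z_i(c)\in Z')\le\sqrt{K|Z'|/N}\quad\text{for every }Z'\subset Z.
\end{equation}

Call a cell \emph{occupied} if one of its pairs lies in $I$. By convexity, the number $T$ of pairs of $I$ inside the groups of $V_i$ is at least $N\binom{4k\tau}{2}\ge6\tau^2N$. A quadruple splits into two pairs in three ways. So the squares of the numbers of these pairs in the cells sum to at most $T+6K\tau^2N\le2KT$. By Cauchy--Schwarz, at least $T/(2K)\ge\tau^2N/K$ cells of $V_i$ are occupied.

Let $O_i$ be the set of $\phi$ for which at least a $1/(2K)$ fraction of the cells $(\phi,p,z)$ of $V_i$ is occupied. Then $O_i$ contains at least a $1/(2K)$ fraction of all $\phi$. Choose $\phi_i\in O_i$ uniformly, independently of each other and of $c$. Say that $i$ \emph{fails} if no $p_i\in\F_D$ makes the cell \eqref{eq:cell} occupied.

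To bound the probability that $i$ fails, condition on $\phi_i$. Let $F(z)$ be the fraction of $p$ for which the cell $(\phi_i,p,z)$ of $V_i$ is occupied. The mean of $F$ is at least $1/(2K)$. By Lemma~\ref{lem:expander}(b) and \eqref{eq:keys}, except with probability $\sqrt{32K^2/D}$ we have
\[
\sum_{g}F(\pi_g(z_i(c)))\ge\frac D{4K}.
\]
Fix such a $c$. If $\phi_{i-1}$ were uniform among all polynomials of degree at most one, its values would be uniform and pairwise independent. The number of suitable $p_i$ would then have mean equal to the displayed sum, and variance at most its mean. It would vanish with probability at most $4K/D$. Restricting $\phi_{i-1}$ to $O_{i-1}$ multiplies this bound by at most $2K$.

Since $D=225\ell^2K^2$, the probability that some $i$ fails is at most
\[
\ell\left(\sqrt{32K^2/D}+8K^2/D\right)<1.
\]
Take an outcome in which no $i$ fails. The cell \eqref{eq:cell} does not depend on $p_j$ for $j\ne i$, so we can choose the $p_i$ separately and make all $\ell$ cells occupied. Then $I$ contains a main edge, a contradiction.
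\end{proof}

\begin{thebibliography}{99}
\bibitem{AKPSS} M.~Ajtai, J.~Koml\'os, J.~Pintz, J.~Spencer and E.~Szemer\'edi. Extremal uncrowded hypergraphs. \emph{J. Combin. Theory Ser. A} 32 (1982), 321--335.
\bibitem{BDL} A.~Basu, A.~Dhawan, L.~Li, B.~Liu, E.~Luo, A.~Methuku and M.-Q.~Vo. On random independent sets and colorings of triangle-free hypergraphs. arXiv:2612.22631.
\bibitem{BLM} T.~Bohman, X.~Liu and D.~Mubayi. Independent sets in hypergraphs omitting an intersection. arXiv:2101.04258.
\bibitem{DLR} R.~Duke, H.~Lefmann and V.~R\"odl. On uncrowded hypergraphs. \emph{Random Structures Algorithms} 6 (1995), 209--212.
\bibitem{FF} P.~Frankl and Z.~F\"uredi. Forbidding just one intersection. \emph{J. Combin. Theory Ser. A} 39 (1985), 160--176.
\bibitem{FK} P.~Frankl and G.~O.~H.~Katona. If the intersection of any $r$ sets has a size $\ne r-1$. \emph{Studia Sci. Math. Hungar.} 14 (1979), 47--49.
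\bibitem{Fu} Z.~F\"uredi. On finite set-systems whose every intersection is a kernel of a star. \emph{Discrete Math.} 47 (1983), 129--132.
\bibitem{KT} A.~Kupavskii and N.~Terekhov. Almost entropic matroids and $(k,L)$-systems. arXiv:2610.27892.
\bibitem{Le} N.~Lebedev. Independent sets in hypergraphs with forbidden intersections and degree bounds. arXiv:2612.37665.
\bibitem{LP} L.~Li and L.~Postle. The chromatic number of triangle-free hypergraphs. arXiv:2202.02839.
\bibitem{MSS} A.~Marcus, D.~Spielman and N.~Srivastava. Interlacing families I: Bipartite Ramanujan graphs of all degrees. \emph{Ann. of Math.} 182 (2015), 307--325.
\bibitem{RS} V.~R\"odl and E.~\v{S}i\v{n}ajov\'a. Note on independent sets in Steiner systems. \emph{Random Structures Algorithms} 5 (1994), 183--190.
\bibitem{Sh} J.~B.~Shearer. On the independence number of sparse graphs. \emph{Random Structures Algorithms} 7 (1995), 269--271.
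\bibitem{Sp} J.~Spencer. Tur\'an's theorem for $k$-graphs. \emph{Discrete Math.} 2 (1972), 183--186.
\bibitem{VW} J.~Verstra\"ete and C.~Wilson. Independent sets in hypergraphs. arXiv:2409.19908.
\end{thebibliography}
\end{document}
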